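\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Chern classes of vector bundles of small rank over toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

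\begin{abstract}
Let $X$ be a nonsingular projective complex toric variety. We find explicit polynomial relations, read off from the fan, among the Chern classes of every algebraic vector bundle on $X$. Neither equivariance nor stability is assumed. If any $2r$ rays span a cone, the relations force the Chern polynomial of every rank $r$ bundle to be a product of linear factors over $\C$, as Hartshorne's splitting problem predicts. If any $r+2$ rays span a cone and $r$ and the Picard number are at least $2$, then a topological rank $r$ bundle with general Chern classes has no algebraic structure. For Picard number $2$, with base and fibre of dimension at least $2$, we determine exactly when all rank $2$ bundles have split Chern polynomial.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a nonsingular projective complex toric variety with fan $\Delta$. A primitive collection is a minimal set of rays which does not span a cone of $\Delta$. We write $m(X)$ for the smallest size of a primitive collection, so that $m(\PP^n)=n+1$. Equivariant vector bundles on $X$ were classified by Kaneyama \cite{kane} and Klyachko \cite{kly}, and those of rank $r\le m(X)-2$ are sums of line bundles (see \cite[Section 6]{kly}). When $m(X)$ is small there are many bundles of small rank. Cotignoli and Sterian \cite{CS} found indecomposable rank $2$ bundles on pseudo-symmetric toric Fano varieties. Dasgupta, Dey and Khan \cite{DDK} found equivariant ones on these varieties and on Bott towers, including stable ones on Bott towers.

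Behind these results lie two old questions about bundles with no symmetry. Hartshorne \cite{har} asked whether bundles of small rank on a projective space of large dimension must split. The second question, which goes back to Schwarzenberger, asks which topological bundles are algebraic. Every topological rank $2$ bundle on $\PP^3$ is algebraic, by Atiyah and Rees \cite{AR}. On affine fourfolds there are obstructions beyond the algebraicity of the Chern classes, by Asok, Fasel and Hopkins \cite{AFH}; see \cite{ABH} for a recent survey. On a toric variety all cohomology classes are algebraic. The splitting criteria we know of for non-equivariant bundles on toric varieties assume information about the cohomology of the bundle or about its restrictions to curves (see \cite{yu} and the references there).

The aim of this paper is to treat both questions for \emph{arbitrary} bundles on $X$, at the level of Chern classes. Our main result (Theorem \ref{split}) is the following.

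\medskip
\noindent\emph{If $\E$ is an algebraic vector bundle of rank $r$ on $X$ and $m(X)>2r$, then}
\[
c(\E)=(1+L_1)\cdots(1+L_r)\qquad\text{\emph{for some }}L_1,\dots,L_r\in \Pic(X)\otimes\C .
\]

\noindent
If the Picard number is $\varrho$, the Chern classes are thereby confined to a variety of dimension $r\varrho$ in a space of dimension $\binom{\varrho+r}{r}-1$. No polynomial relation of this kind holds for topological bundles. So the second question has a negative answer on all these varieties as soon as $r,\varrho\ge2$. For that conclusion $m(X)\ge r+3$ is enough (Theorem \ref{nonalg}).

The proof does not use filtrations. In Section 3 we replace the cotangent bundle by the sum of two copies of it, and we compute the ring generated by divisor classes in the resulting Hodge cohomology. It is a doubled form of the Stanley--Reisner presentation of $H^*(X,\C)$. In Section 4 we place the curvature of $\E$ in each of the two copies. The two matrices so obtained commute under the trace, up to exact forms. The Cayley--Hamilton theorem then gives relations that are invisible in ordinary cohomology. These hold on every nonsingular projective toric variety. In Section 5 we solve them when $m(X)$ is large and draw consequences. In Section 6 we show that for rank $2$ and Picard number $2$ they predict exactly when non-split Chern polynomials occur. In particular the bound $m(X)>2r$ is sharp for $r=2$.

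Several ingredients are borrowed. The commutator formula in Lemma \ref{words} is the Bianchi identity for the Atiyah class \cite{atiyah}, in the form emphasized by Kapranov \cite{kap}. Obtaining trace identities by polarizing the Cayley--Hamilton theorem is the method of Procesi \cite{procesi} and Razmyslov. The computation in Section 3 is modelled on the description of toric cohomology by Tor groups of the face ring \cite{BP}. The equations in Section 5 play the role of Brill's equations for products of linear forms \cite[Chapter 4]{GKZ}.

We do not prove Hartshorne's conjecture. Our relations are empty on $\PP^n$, and we do not show that the classes $L_i$ are rational (see Remark \ref{hartshorne}).

The results can be listed as follows.
\begin{enumerate}
\item Explicit relations among the Chern classes of any algebraic bundle on any nonsingular projective toric variety (Theorem \ref{relations}).
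\item Splitting of the Chern polynomial when $m(X)>2r$, with a weaker hypothesis in rank $2$ (Theorems \ref{split} and \ref{ranktwo}).
\item Existence of non-algebraic topological bundles of every rank $2\le r\le m(X)-3$, when the Picard number is at least $2$ (Theorem \ref{nonalg}).
\item On a toric projective bundle as in (2), a bundle which is trivial on one fibre is a pull back from the base (Corollary \ref{pullback}).
\item A necessary and sufficient condition for splitting of all rank $2$ Chern polynomials in Picard number $2$, when base and fibre have dimension at least $2$ (Theorem \ref{pictwo}).
\end{enumerate}

\section{Preliminaries}

Throughout, $X$ is a nonsingular projective complex toric variety with torus $T$ and fan $\Delta$. By GAGA we do not distinguish between algebraic and holomorphic bundles on $X$.

\subsection{Toric varieties}

Our reference is \cite{CLS}. For a ray $\rho\in\Delta(1)$, let $v_\rho$ be its primitive generator and let $D_\rho$ be the corresponding divisor or its class. For a cone $\sigma$, let $U_\sigma$ be the affine chart and $\sigma(1)$ the set of its rays. Put $W=\Pic(X)\otimes\C$. We regard elements of $\Sym W$ as polynomial functions of $\xi\in W^*$.

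The ring $H^*(X,\Z)$ is torsion free. It is the quotient of $\Sym\Pic(X)$ by the monomials $\prod_{\rho\in P}D_\rho$, where $P$ runs over the primitive collections \cite[Section 12.4]{CLS}. Hence
\begin{equation}\label{free}
H^{2k}(X,\Z)=\Sym^k\Pic(X)\qquad\text{for } k<m(X).
\end{equation}
By Hodge theory $H^*(X,\C)=\bigoplus_k H^k(X,\Omega^k_X)$ as rings.

Write $\Omega=\Omega^1_X$. We shall use the $T$-equivariant Euler sequence \cite[Theorem 8.1.6]{CLS}
\begin{equation}\label{euler}
0\longrightarrow\Omega\longrightarrow \mathcal F=\bigoplus_{\rho\in\Delta(1)}\OO_X(-D_\rho)\longrightarrow W\otimes\OO_X\longrightarrow0 .
\end{equation}
The first map sends $d\log\chi^u$ to $(\langle u,v_\rho\rangle)_\rho$, and the second sends $(f_\rho)_\rho$ to $\sum D_\rho\otimes f_\rho$.

\subsection{Forms with several copies of the cotangent bundle}\label{forms}

Let $\Omega_1,\dots,\Omega_N$ be copies of $\Omega$. Let $\mathcal A_N$ be the algebra of smooth sections of
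\[
\textstyle\bigwedge\big(\overline\Omega\oplus\Omega_1\oplus\dots\oplus\Omega_N\big).
\]
Locally it is generated by anticommuting symbols $d\bar z_i$ and $dz_i^{(a)}$. With the derivation $\db$ it is the Dolbeault complex of $\bigwedge(\Omega^{\oplus N})$. Its elements of even total degree commute with everything. Thus
\[
\HH_N=\bigoplus_{k\ge0}H^k\big(X,\textstyle\bigwedge^k(\Omega^{\oplus N})\big)
\]
is a commutative ring. A linear map $\C^N\to\C^{N'}$ induces homomorphisms $\mathcal A_N\to\mathcal A_{N'}$ and $\HH_N\to\HH_{N'}$.

The algebra $\mathcal A_1$ consists of the ordinary differential forms. For a $(1,1)$-form $\omega$, possibly with values in a bundle, let $\omega_a$ be the result of replacing $dz_i$ by $dz_i^{(a)}$. Applying this to divisor classes gives a ring homomorphism
\[
\varphi:\Sym(W^{\oplus N})\longrightarrow\HH_N .
\]
We view its source as the ring of polynomials in $\xi_1,\dots,\xi_N\in W^*$. If $f\in\Sym W$ and $s\in\C^N$, the substitution $dz_i\mapsto\sum_a s_a\,dz_i^{(a)}$ sends the cohomology class of $f$ to $\varphi\big(f(\sum_a s_a\xi_a)\big)$.

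Let $\mathcal V$ be a Hermitian holomorphic bundle with Chern connection $\nabla'+\db$. Its curvature is $\db\nabla'+\nabla'\db$. We denote by $\Theta^{\mathcal V}$ the curvature multiplied by $\sqrt{-1}/2\pi$. It is $\db$-closed, and the formula for the curvature shows that
\begin{equation}\label{natural}
\Theta^{\mathcal V}\wedge\alpha\ \text{ is $\db$-exact for every $\db$-closed $\mathcal V$-valued $(0,q)$-form }\alpha .
\end{equation}

\subsection{Topological bundles}

The next lemma is standard obstruction theory.

\begin{lemma}\label{top}
Let $c_i\in H^{2i}(X,\Z)$ for $1\le i\le r$. For infinitely many integers $q$ there is a topological complex bundle of rank $r$ on $X$ with Chern classes $q^ic_i$. In particular the Chern classes of topological rank $r$ bundles are Zariski dense in $\bigoplus_{i=1}^rH^{2i}(X,\C)$.
\end{lemma}

\begin{proof}
The Chern classes define a map $BU(r)\to\prod_{i\le r}K(\Z,2i)$ of simply connected spaces. It is a rational equivalence and an isomorphism on $\pi_2$. So its Moore--Postnikov tower consists of principal fibrations whose fibres are Eilenberg--MacLane spaces of finite abelian groups. We lift the map given by $(c_i)$ through this tower. At each stage the obstruction is a class of positive degree in $H^*(X,A)=H^*(X,\Z)\otimes A$, with $A$ finite.

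Let $F_q:X\to X$ be the morphism extending the $q$-th power map of $T$. Since $F_q^*D_\rho=qD_\rho$, it acts by $q^i$ on $H^{2i}(X,\Z)$. Composing with $F_{|A|}$ therefore kills the obstruction. Only finitely many stages matter, because $X$ has finite dimension. This gives one value of $q$, and pulling back further gives all its multiples. The Zariski closure of the points $(q^ic_i)_i$ contains $(c_i)_i$, which proves the last assertion.
\end{proof}

\section{Divisor classes in the cohomology of two copies of the cotangent bundle}

\subsection{The doubled Stanley--Reisner ideal}

Let $S=\Sym(W\oplus W)$ be the ring of polynomials in two variables $\xi,\eta\in W^*$.

\begin{defn}
Let $J\subset S$ be the ideal generated by all products
\[
\prod_{\rho\in P}D_\rho(\zeta_\rho),\qquad P\text{ a primitive collection},\quad \zeta_\rho\in\{\xi,\eta\}\text{ for each }\rho\in P.
\]
\end{defn}

Note that $J$ has no nonzero element of degree less than $m(X)$.

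\begin{prop}\label{kernel}
The kernel of $\varphi:S\to\HH_2$ is $J$.
\end{prop}

\begin{proof}
Consider the sheaf of differential graded algebras $\mathcal K=\bigwedge(\mathcal F\oplus\mathcal F)\otimes S$. Here $\mathcal F\oplus\mathcal F$ has cohomological degree $-1$, $S$ has degree $0$, and the differential is the Koszul differential of two copies of the surjection in \eqref{euler}. As \eqref{euler} is locally split, the inclusion of $\bigoplus_k\bigwedge^k(\Omega\oplus\Omega)[k]$ in $\mathcal K$ is a quasi-isomorphism. Hence $\mathbb H^0(X,\mathcal K)=\HH_2$, and the inclusion $S\subset\mathcal K$ gives a multiplicative map $\psi:S\to\HH_2$.

On each copy of $W$, the map $\psi$ is the connecting homomorphism of \eqref{euler}. Given $D\in\Pic(X)$ and a maximal cone $\sigma$, write $D=\sum_{\rho\notin\sigma(1)}a_\rho D_\rho$. Then $(a_\rho)$ is a lift of $D$ to $\mathcal F(U_\sigma)$. Two such lifts differ by $d\log\chi^u$, where $\chi^u$ is the transition function of $\OO_X(D)$ or its inverse. So $\psi$ and $\varphi$ agree in degree one up to a nonzero constant. Consequently they agree up to a nonzero constant in each degree, and they have the same kernel.

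The image of $\psi$ is $T$-invariant. We compute $\mathbb H^0(X,\mathcal K)^T$ with the cover of $X$ by the charts $U_\sigma$, $\sigma$ maximal. Let $\tau$ be a cone and let $D$ be an effective invariant divisor. The invariant sections of $\OO_X(-D)$ over $U_\tau$ are the constants if $D$ contains no $D_\rho$ with $\rho\in\tau(1)$, and are zero otherwise. It follows that $\mathcal K(U_\tau)^T$ is the Koszul complex over $S$ of the elements
\[
D_\rho(\xi),\ D_\rho(\eta)\qquad(\rho\notin\tau(1)).
\]

Let $\widetilde S=\C[x_\rho,y_\rho:\rho\in\Delta(1)]$, and map it to $S$ by $x_\rho\mapsto D_\rho(\xi)$ and $y_\rho\mapsto D_\rho(\eta)$. Let $\widetilde K_\tau$ be the Koszul complex over $\widetilde S$ of the variables $x_\rho,y_\rho$ with $\rho\notin\tau(1)$. Then $\mathcal K(U_\tau)^T=\widetilde K_\tau\otimes_{\widetilde S}S$, compatibly with restriction to faces. So the invariant part of the total \v Cech complex of $\mathcal K$ is $\widetilde C\otimes_{\widetilde S}S$, where $\widetilde C$ is the total \v Cech complex of the $\widetilde K_\tau$. This is a bounded complex of free $\widetilde S$-modules.

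Now $\widetilde K_\tau$ is a resolution of $\widetilde S_\tau=\C[x_\rho,y_\rho:\rho\in\tau(1)]$. Hence $\widetilde C$ is quasi-isomorphic to the \v Cech complex of the rings $\widetilde S_\tau$, which decomposes according to monomials. Fix a monomial and let $A$ be the set of rays occurring in it. If $A$ spans no cone, the corresponding summand is zero. Otherwise it is the cochain complex of the full simplex on the maximal cones containing $A$. Therefore the cohomology of $\widetilde C$ is $\widetilde S/\widetilde J$, placed in degree $0$, where $\widetilde J$ is spanned by the monomials whose rays span no cone. We conclude that
\[
\mathbb H^0(X,\mathcal K)^T=\operatorname{Tor}_0^{\widetilde S}(\widetilde S/\widetilde J,S)=S/\widetilde JS=S/J .
\]
The map $\psi$ is $S$-linear and preserves the unit, so it is the quotient map.
\end{proof}

\section{Relations among the Chern classes of an algebraic bundle}

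Let $\E$ be an algebraic vector bundle of rank $r$ on $X$. Choose a Hermitian metric on it and write $\Theta=\Theta^{\E}$. Choose polynomials $c_i\in\Sym^iW$ representing $c_i(\E)$, with $c_0=1$, and put
\[
P(t,\xi)=\sum_{i=0}^r(-1)^ic_i(\xi)\,t^{r-i}.
\]
Let $p_k\in\Sym^kW$ be the $k$-th power sum of the roots of $P$. By Newton's formulas, $p_k$ represents $k!\ch_k(\E)=[\tr\Theta^k]$. Let $\widehat p_k(\xi_1,\dots,\xi_k)$ be the symmetric multilinear form with $\widehat p_k(\xi,\dots,\xi)=p_k(\xi)$.

\subsection{Traces of words in the curvature}

In a local frame, $\Theta_1,\Theta_2,\dots$ are matrices whose entries have total degree $2$. These entries commute, so the trace of a product of these matrices is invariant under cyclic permutations.

\begin{lemma}\label{words}
For every $k\ge1$, the class of $\tr(\Theta_1\Theta_2\cdots\Theta_k)$ in $\HH_k$ is $\varphi(\widehat p_k)$.
\end{lemma}

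\begin{proof}
We use induction on $k$. The case $k=1$ is clear, so let $k\ge2$.

Consider forms which do not involve $\Omega_1$ and are linear in $\Omega_2$. Let $R$ be the operator on such forms given by the curvature $\Theta^{\Omega}$, acting as an endomorphism of $\Omega_2$, with its holomorphic form index placed in $\Omega_1$. It commutes with $\db$. It also satisfies $R(\alpha\wedge\beta)=R(\alpha)\wedge\beta$ whenever $\beta$ involves neither $\Omega_1$ nor $\Omega_2$.

We apply \eqref{natural} twice, using $\Omega_2$ for the factor $\Omega$ of $\mathcal V$ and $\Omega_1$ for the form index. First take $\mathcal V=\Omega$. Then $R(\omega_2)$ is exact for every $\db$-closed $(1,1)$-form $\omega$. By induction, the class of $\tr(\Theta_2\cdots\Theta_k)$ is a sum of classes $[\omega_2\wedge\beta]$, with $\omega$ and $\beta$ both $\db$-closed and $\beta$ involving neither $\Omega_1$ nor $\Omega_2$. Hence
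\begin{equation}\label{Rexact}
R\big(\tr(\Theta_2\cdots\Theta_k)\big)\quad\text{is exact.}
\end{equation}
Next take $\mathcal V=\End\E\otimes\Omega$, and regard $\Theta$ as a $\db$-closed $(0,1)$-form with values in $\mathcal V$. The curvature of $\End\E$ is the commutator with $\Theta$. Hence
\[
\Theta_1\Theta_2-\Theta_2\Theta_1+R(\Theta_2)\quad\text{is exact.}
\]
Multiply this on the right by the closed form $\Theta_3\cdots\Theta_k$, take the trace, and use \eqref{Rexact}. We find that $\tr(\Theta_1\Theta_2\Theta_3\cdots\Theta_k)$ and $\tr(\Theta_2\Theta_1\Theta_3\cdots\Theta_k)$ have the same class.

The same holds after any relabelling of the copies. Together with cyclic invariance, this shows that the class of $\tr(\Theta_{w(1)}\cdots\Theta_{w(k)})$ does not depend on the permutation $w$. Finally, by Section \ref{forms},
\[
\big[\tr\big((s_1\Theta_1+\dots+s_k\Theta_k)^k\big)\big]=\varphi\big(p_k(s_1\xi_1+\dots+s_k\xi_k)\big).
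\]
Comparing the coefficients of $s_1\cdots s_k$ and dividing by $k!$ gives the lemma.
\end{proof}

Let $\partial$ denote the derivative of a function of $\xi$ in the direction $\eta$, and put
\[
\tau_{a,b}=\frac{a!}{(a+b)!}\,\partial^{\,b}p_{a+b}\in S .
\]
This is $\widehat p_{a+b}$ evaluated at $a$ copies of $\xi$ and $b$ copies of $\eta$. Mapping each of $\Omega_1,\dots,\Omega_{a+b}$ to one of two copies of $\Omega$, we obtain the following.

\begin{cor}\label{twowords}
The trace of a product of $a$ factors $\Theta_1$ and $b$ factors $\Theta_2$, taken in any order, has class $\varphi(\tau_{a,b})$ in $\HH_2$.
\end{cor}

\subsection{The relations}

For $j\ge1$ define
\begin{equation}\label{Bj}
B_j=\sum_{i=0}^r(-1)^i\Big(\partial c_i\cdot\tau_{r-i+j,\,1}+(r-i)\,c_i\cdot\tau_{r-i+j-1,\,2}\Big)\in S .
\end{equation}
It is homogeneous of degree $r+j+1$ in $(\xi,\eta)$, and its coefficients are polynomials in those of $c_1,\dots,c_r$.

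\begin{thm}\label{relations}
Let $\E$ be an algebraic vector bundle of rank $r$ on a nonsingular projective complex toric variety. Then $B_j\in J$ for all $j\ge1$.
\end{thm}

\begin{proof}
For $s\in\C$, the matrix $\Theta_1+s\Theta_2$ has commuting entries. Write its characteristic polynomial as $\sum(-1)^ie_i(s)t^{r-i}$. The forms $e_i(s)$ are obtained from the Chern forms of $\E$ by the substitution $dz\mapsto dz^{(1)}+s\,dz^{(2)}$. So they are $\db$-closed, with classes $\varphi(c_i(\xi+s\eta))$. In particular $e_i(0)$ and $e_i'(0)$ have classes $\varphi(c_i)$ and $\varphi(\partial c_i)$.

The coefficient of $s$ in the Cayley--Hamilton identity for $\Theta_1+s\Theta_2$ reads
\[
\sum_{i=0}^r(-1)^i\Big(e_i'(0)\,\Theta_1^{r-i}+e_i(0)\sum_{a+b=r-i-1}\Theta_1^a\Theta_2\Theta_1^b\Big)=0 .
\]
Multiply by $\Theta_1^j\Theta_2$ and take the trace. By Corollary \ref{twowords} the class of the result is $\varphi(B_j)$. Thus $\varphi(B_j)=0$, and Proposition \ref{kernel} gives $B_j\in J$.
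\end{proof}

The polynomials $B_j$ measure how far the roots of $P$ are from being linear in $\xi$. Near a general point of $W^*$ we may write $P(t,\xi)=\prod_{l=1}^r(t-\alpha_l(\xi))$ with holomorphic functions $\alpha_l$, any two of which are either identical or nowhere equal. The next lemma holds for arbitrary $c_i\in\Sym^iW$.

\begin{lemma}\label{roots}
Near a general point $\xi$, and for all $\eta$,
\[
B_j=-j\sum_{l=1}^r\partial^2\alpha_l\int_0^{\alpha_l}t^{j-1}P(t,\xi)\,dt .
\]
\end{lemma}

\begin{proof}
Differentiating $p_k=\sum\alpha_l^k$ gives
\[
\tau_{a,1}=\sum_l\alpha_l^a\,\partial\alpha_l,\qquad
\tau_{a,2}=\sum_l\Big(\alpha_l^a(\partial\alpha_l)^2+\partial^2\alpha_l\int_0^{\alpha_l}t^a\,dt\Big).
\]
Write $P_t$ for the derivative of $P$ with respect to $t$. Substituting in \eqref{Bj}, we get
\[
B_j=\sum_l\alpha_l^j\,\partial\alpha_l\Big((\partial P)(\alpha_l,\xi)+P_t(\alpha_l,\xi)\,\partial\alpha_l\Big)+\sum_l\partial^2\alpha_l\int_0^{\alpha_l}t^jP_t(t,\xi)\,dt .
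\]
The bracket is the derivative of $P(\alpha_l(\xi),\xi)=0$, so the first sum vanishes. Integrate the second sum by parts. There are no boundary terms, since $t^jP$ vanishes at $0$ and at $\alpha_l$.
\end{proof}

For $r=2$, let $\delta=c_1^2-4c_2$ be the discriminant. It is a quadratic form on $W^*$, and we write $\delta(\xi,\eta)$ for the symmetric bilinear form with $\delta(\xi,\xi)=\delta(\xi)$.

\begin{cor}\label{gram}
For every algebraic bundle of rank $2$ on $X$ we have $\delta(\xi)\delta(\eta)-\delta(\xi,\eta)^2\in J$.
\end{cor}

\begin{proof}
We may assume $\delta\ne0$. The roots are $\alpha_\pm=(c_1\pm\sqrt\delta)/2$. We have
\[
\partial^2\alpha_\pm=\pm\frac{\delta(\xi)\delta(\eta)-\delta(\xi,\eta)^2}{2\,\delta(\xi)^{3/2}},\qquad
\int_{\alpha_-}^{\alpha_+}P\,dt=-\frac{\delta(\xi)^{3/2}}6 .
\]
By Lemma \ref{roots}, the expression in the statement equals $12B_1$.
\end{proof}

\section{Splitting of the Chern polynomial and its consequences}

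\subsection{Splitting of the Chern polynomial}

\begin{thm}\label{split}
Let $X$ be a nonsingular projective complex toric variety and let $\E$ be an algebraic vector bundle of rank $r$ on $X$. If $m(X)>2r$, then
\[
c(\E)=\prod_{l=1}^r(1+L_l)\qquad\text{with }L_l\in\Pic(X)\otimes\C .
\]
The coordinates of the $L_l$ in a basis of $\Pic(X)$ are algebraic integers.
\end{thm}

\begin{proof}
For $1\le j\le r-1$ the degree of $B_j$ is at most $2r<m(X)$. So Theorem \ref{relations} gives $B_j=0$.

Fix $\xi$ near a general point, as in Lemma \ref{roots}, and fix any $\eta$. Let $a_1,\dots,a_s$ be the distinct roots of $P(t)=P(t,\xi)$, with multiplicities $\mu_1,\dots,\mu_s$. Let $\gamma_i$ be the common value of $\partial^2\alpha_l$ for the indices $l$ with $\alpha_l(\xi)=a_i$. Define a linear functional on $\C[t]$ by
\[
\lambda(F)=\sum_{i=1}^s\mu_i\gamma_iF(a_i).
\]
We have $\lambda(1)=\partial^2c_1=0$. By Lemma \ref{roots}, $\lambda$ also vanishes on
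\[
F_j(t)=\int_0^tu^{j-1}P(u)\,du\qquad(1\le j\le s-1).
\]

We claim that $1,F_1,\dots,F_{s-1}$ restrict to a basis of the functions on $\{a_1,\dots,a_s\}$. Suppose that a linear combination $F$ of them vanishes at every $a_i$. Its derivative is divisible by $P$, so $F$ vanishes at $a_i$ to order at least $\mu_i+1$. Thus $F$ has at least $r+s$ zeros counted with multiplicity, while $\deg F\le r+s-1$. So $F=0$. As the $s$ polynomials have distinct degrees, the combination is trivial. This proves the claim.

It follows that all $\gamma_i$ vanish. Since $\xi$ varies in an open set and $\eta$ is arbitrary, each $\alpha_l$ has zero Hessian. Moreover $\alpha_l$ is homogeneous of degree one, because $P$ is homogeneous in $(t,\xi)$. Hence $\alpha_l$ is a linear form $L_l\in W$, and $P=\prod(t-L_l)$ identically.

Finally, by \eqref{free} the $c_i$ have integer coefficients. So for $\xi\in\operatorname{Hom}(\Pic(X),\Z)$ the numbers $L_l(\xi)$ are roots of a monic integer polynomial.
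\end{proof}

In rank $2$ we can allow some small primitive collections. Consider the condition
\begin{equation}\tag{$*$}\label{star}
\begin{gathered}
\text{every primitive collection with at most four rays contains}\\
\text{three rays whose classes $D_\rho$ are proportional.}
\end{gathered}
\end{equation}
It holds when $m(X)\ge5$. It implies $m(X)\ge3$, so that $H^4(X,\Z)=\Sym^2\Pic(X)$.

\begin{thm}\label{ranktwo}
Suppose that $X$ satisfies \eqref{star}. Then every algebraic bundle $\E$ of rank $2$ on $X$ has
\[
c_1(\E)^2-4c_2(\E)=\kappa D^2\qquad\text{with }\kappa\in\Z,\ D\in\Pic(X).
\]
In particular $c(\E)$ is a product of two linear factors over $\C$.
\end{thm}

\begin{proof}
Let $SL_2$ act on $S$ by linear substitutions in the pair $(\xi,\eta)$. For $u_1,\dots,u_4\in W$, let $V(u_1,\dots,u_4)$ be the span of the products $u_1(\zeta_1)\cdots u_4(\zeta_4)$ with $\zeta_i\in\{\xi,\eta\}$. By \eqref{star}, the degree $4$ part of $J$ is a sum of such subspaces in which three of the $u_i$ are proportional. Each of these is a quotient of the representation
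\[
\Sym^3\C^2\otimes\C^2=\Sym^4\C^2\oplus\Sym^2\C^2 .
\]
By complete reducibility, $J$ contains no nonzero invariant of degree $4$.

The polynomial $\delta(\xi)\delta(\eta)-\delta(\xi,\eta)^2$ is invariant, and it lies in $J$ by Corollary \ref{gram}. So it is zero, which means that $\delta$ has rank at most one. An integral quadratic form of rank at most one is an integer multiple of the square of an integral linear form.
\end{proof}

\begin{rmk}\label{hartshorne}
Let $\xi\in\operatorname{Hom}(\Pic(X),\Z)$ be positive on all $D_\rho$. General forms of degrees $D_\rho(\xi)$ on $\PP^{m(X)-1}$ define a morphism to $X$, since no $m(X)$ of them have a common zero. The pull back of $\E$ has as Chern roots the roots of $P(t,\xi)$. If bundles of rank $r<m(X)$ on this projective space split, then these roots are integers for all such $\xi$. By Hilbert's irreducibility theorem, $P$ is then a product of linear factors over $\Z$. Theorem \ref{split} proves the factorization over $\C$ unconditionally. The rationality of the factors remains open.
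\end{rmk}

\subsection{Topological bundles with no algebraic structure}

\begin{thm}\label{nonalg}
Suppose that $X$ has Picard number at least $2$. Assume either that $2\le r\le m(X)-3$, or that $r=2$ and $X$ satisfies \eqref{star}. Then the Chern classes of algebraic bundles of rank $r$ lie in a proper Zariski closed subset of $\bigoplus_{i=1}^rH^{2i}(X,\C)$. Consequently $X$ carries infinitely many topological complex bundles of rank $r$ with no algebraic or holomorphic structure.
\end{thm}

\begin{proof}
In both cases $H^{2i}(X,\C)=\Sym^iW$ for $i\le r$. By Lemma \ref{top} it suffices to prove the first assertion. In the second case it follows from Theorem \ref{ranktwo}, since $\dim W\ge2$.

In the first case $B_1$ has degree $r+2<m(X)$, so $B_1=0$ for every algebraic bundle. We must show that $B_1\ne0$ for some choice of $c_1,\dots,c_r$. Take linearly independent $x,y\in W$ and a number $k$, and put
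\[
P=(t^2-xy)(t-kx)^{r-2}.
\]
The root $kx$ is linear, so Lemma \ref{roots} gives
\[
B_1=-\,\partial^2\big(\sqrt{xy}\,\big)\int_{-\sqrt{xy}}^{\sqrt{xy}}(t^2-xy)(t-kx)^{r-2}\,dt .
\]
The first factor is not zero, because $\sqrt{xy}$ is not linear. The integral is a polynomial in $k$ with leading coefficient $-\frac43(xy)^{3/2}(-x)^{r-2}$. Hence $B_1\ne0$ for general $k$.
\end{proof}

\subsection{Bundles which are trivial on one fibre}

The relations also have consequences for the bundle itself.

\begin{cor}\label{pullback}
Let $\pi:X\to Y$ be the projectivization of a sum of line bundles on a nonsingular projective toric variety $Y$. Let $\E$ be an algebraic bundle of rank $r$ on $X$. Assume either that $m(X)>2r$, or that $r=2$ and $X$ satisfies \eqref{star}. If $\E$ is trivial on one fibre of $\pi$, then $\E$ is the pull back of a vector bundle on $Y$.
\end{cor}

\begin{proof}
We may assume that $Y$ and the fibre $\PP^d$ have positive dimension. The $d+1$ rays of the fibre form a primitive collection, so $d\ge r$ in both cases. Write $c(\E)=\prod(1+L_l)$. Let $k_l$ be the degree of $L_l$ on a line in a fibre. As $\E$ is trivial on a fibre and $d\ge r$, all elementary symmetric functions of the $k_l$ vanish. So every $k_l$ is zero and every $L_l$ comes from $Y$. Hence $\ch(\E)\in\pi^*H^*(Y,\C)$.

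Let $\ell$ be a line in an arbitrary fibre. Choose a smooth connected projective curve $C\to Y$ passing through the point $\pi(\ell)$ and through a point over which $\E$ is trivial. Extend $\ell$ to a $\PP^1$-subbundle $f:\Sigma\to C$ of $X\times_YC$. This can be done near one point of $C$, and then over all of $C$ by taking the closure. Put $\mathcal G=\E|_\Sigma\otimes\OO_\Sigma(-1)$.

The bundle $\mathcal G$ has no cohomology on a general fibre of $f$. So $f_*\mathcal G=0$ and $R^1f_*\mathcal G$ has finite length, equal to $-\chi(\mathcal G)$. Since $\ch(\E|_\Sigma)$ is pulled back from $C$ and $Rf_*\OO_\Sigma(-1)=0$, the Riemann--Roch theorem gives $\chi(\mathcal G)=0$. Thus $R^1f_*\mathcal G=0$, and so $H^1(\ell,\E|_\ell(-1))=0$. As $\E|_\ell$ has degree $0$, it is trivial.

A bundle on $\PP^d$ which is trivial on every line is trivial \cite[Chapter I, Theorem 3.2.1]{OSS}. So $\E$ is trivial on all fibres of $\pi$. By cohomology and base change, $\pi_*\E$ is locally free and $\pi^*\pi_*\E\to\E$ is an isomorphism.
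\end{proof}

\section{Rank 2 bundles on toric varieties with Picard number 2}

\subsection{A necessary and sufficient condition}

By Kleinschmidt's classification \cite[Theorem 7.3.7]{CLS}, the varieties with Picard number $2$ are
\[
X=\PP\big(\OO_{\PP^s}(a_0)\oplus\dots\oplus\OO_{\PP^s}(a_d)\big),\qquad s,d\ge1,\quad a_0\le\dots\le a_d .
\]
There are two primitive collections. In a suitable basis $x,y$ of $\Pic(X)$, the first consists of $s+1$ rays of class $x$. The second consists of $d+1$ rays of classes $w_i=y-a_ix$. We write $z_i$ for the section of $\OO_X(w_i)$ defining the $i$-th of these divisors. The $z_i$ have no common zero.

We assume $s,d\ge2$. This is exactly the case in which $H^4(X,\Z)=\Sym^2\Pic(X)$, so that the discriminant of a rank $2$ bundle is a well defined binary quadratic form.

\begin{thm}\label{pictwo}
Let $X$ be as above, with $s,d\ge2$. The following are equivalent.
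\begin{enumerate}[(i)]
\item The discriminant of every algebraic bundle of rank $2$ on $X$ is degenerate, that is, its Chern polynomial is a product of linear factors over $\C$.
\item Either $d\ge4$, or three of the integers $a_0,\dots,a_d$ are equal.
\end{enumerate}
When these conditions hold, $X$ carries topological bundles of rank $2$ with no algebraic structure.
\end{thm}

\begin{proof}
Condition (ii) is condition \eqref{star} for $X$. So (ii) implies (i) by Theorem \ref{ranktwo}, and it implies the last assertion by Theorem \ref{nonalg}. Suppose that (ii) fails. We construct a bundle with nondegenerate discriminant.

\smallskip
\underline{$d=2$:} Let $\E$ be the cokernel of $(z_0,z_1,z_2):\OO_X\to\bigoplus\OO_X(w_i)$. Let $\sigma_1,\sigma_2$ be the first two elementary symmetric functions of the $a_i$. From $c(\E)=\prod(1+w_i)$ we get
\[
\delta=-3y^2+2\sigma_1xy+(\sigma_1^2-4\sigma_2)x^2 .
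\]
Its determinant is $-4(\sigma_1^2-3\sigma_2)=-2\sum_{i<j}(a_i-a_j)^2$. This is nonzero, since the $a_i$ are not all equal.

\smallskip
\underline{$d=3$:} We use a relative version of the generalized null correlation bundles of \cite{ein}. As no three of the $a_i$ are equal, the number $b=(a_1+a_2)/2$ satisfies $a_0<b<a_3$. Put $h=y-bx$. Then
\[
h=\tfrac12w_1+\tfrac12w_2=\theta w_0+(1-\theta)w_3\qquad\text{for a rational number } 0<\theta<1 .
\]
Choose $q>0$ such that $(k_0,k_1,k_2,k_3)=q\,(\theta,\frac12,\frac12,1-\theta)$ is integral. Put $u_i=k_iw_i$ and $f_i=z_i^{k_i}$, so that $u_0+u_3=u_1+u_2=qh$. Consider the complex
\[
\OO_X\xrightarrow{\ (f_0,\,f_1,\,f_2,\,f_3)\ }\bigoplus_{i=0}^3\OO_X(u_i)\xrightarrow{\ (f_3,\,f_2,\,-f_1,\,-f_0)\ }\OO_X(qh).
\]
At every point the first map is injective and the second is surjective. So the middle cohomology is a vector bundle $\E$ of rank $2$. It has $c_1(\E)=qh$ and $2\ch_2(\E)=\sum u_i^2-q^2h^2$. Therefore
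\[
\delta=4\ch_2(\E)-c_1(\E)^2=(u_0-u_3)^2+(u_1-u_2)^2-q^2h^2 .
\]
In the basis $h,x$ this reads
\[
q^{-2}\delta=(\lambda h+\mu x)^2+\nu^2x^2-h^2,
\]
where $\lambda=2\theta-1$, $\mu=2\theta(b-a_0)$ and $\nu=(a_2-a_1)/2$. The determinant of this form is $(\lambda^2-1)\nu^2-\mu^2$. It is negative, because $|\lambda|<1$ and $\mu>0$.
\end{proof}

\begin{rmk}
Taking $d=3$ and $s\ge3$, with no three $a_i$ equal, gives varieties with $m(X)=4$ and rank $2$ bundles whose Chern polynomial does not split. So the bound in Theorem \ref{split} cannot be lowered for $r=2$.
\end{rmk}

\begin{rmk}
The obstruction does not come from a decomposition of the tangent bundle. For $X=\PP(\OO_{\PP^s}^{\oplus d}\oplus\OO_{\PP^s}(1))$ the tangent bundle is stable for suitable polarizations, by \cite[Section 4]{DDK} and \cite{HNS}. For all $s\ge2$ and $d\ge3$ this Fano variety satisfies (ii), and so it carries non-algebraic topological bundles of rank $2$.
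\end{rmk}

\end{document}
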